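\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\TV}{TV}
\newcommand\RR{\mathbb{R}}
\newcommand\del{\partial}
\newcommand\eps{\epsilon}
\newcommand\sfA{\mathsf{A}}
\newcommand\calD{\mathcal{D}}
\newcommand\calG{\mathcal{G}}
\newcommand\calK{\mathcal{K}}
\newcommand\calL{\mathcal{L}}
\newcommand\calN{\mathcal{N}}
\newcommand\calT{\mathcal{T}}
\newcommand\calU{\mathcal{U}}
\newcommand\calV{\mathcal{V}}
\newcommand\Lloc{L^1_{\rm loc}}

\begin{document}

\title[Vanishing viscosity across a resonant interface]{Vanishing viscosity for hyperbolic systems coupled across a resonant interface}
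\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Keywords.} Hyperbolic system; nonconservative coupling; resonance; vanishing viscosity; total variation; selection criterion.}

\begin{abstract}
Boutin, Coquel, and LeFloch described the nonconservative coupling of two hyperbolic equations by means of a color function, and used viscosity to seek a selection criterion at a resonant interface. Their analysis concerns the Riemann problem and leaves several candidate solutions. We treat the Cauchy problem for two nearby strictly hyperbolic systems of any size, without genuine nonlinearity. When the resonant speed decreases across the interface, we prove total variation and $L^1$ stability estimates for small data, uniformly in time, in the viscosity, and in the strength and thickness of the interface. The whole viscous family then converges to a Lipschitz semigroup, which we characterize by its interface layers, and the coupled Riemann--Dafermos solution is unique. When the resonant speed increases, $L^1$ stability always fails, but the variation stays bounded for data that are small compared with the coupling, and viscosity still selects one Riemann solution. Two examples show that the restrictions in these statements cannot be removed. The proofs rest on a nonlocal wave decomposition, which replaces the center manifold construction of Bianchini and Bressan.
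\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and notation}

We study two hyperbolic systems of $n$ conservation laws, posed on the two sides of a fixed interface,
\begin{equation}\label{eq:half}
\del_t u+\del_x f_-(u)=0\quad (x<0),\qquad\qquad \del_t u+\del_x f_+(u)=0\quad (x>0),
\end{equation}
and linked by the \emph{state coupling condition}
\begin{equation}\label{eq:state}
u(t,0-)=u(t,0+).
\end{equation}
This condition preserves constant states, but it is not conservative. It cannot be imposed as it stands when a characteristic speed vanishes or changes sign at the interface, which is then called \emph{resonant}. Godlewski and Raviart \cite{GR}, and later with Le Thanh \cite{GLR}, gave it a weak meaning through the admissible boundary sets of Dubois and LeFloch \cite{DL}. The resulting Riemann problem may have several solutions, and even a continuum of them; see \cite{BCR} for scalar equations and \cite{CRS} for gas dynamics.

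In order to select a solution, Boutin, Coquel, and LeFloch interpolated between the two systems with a color function and applied the self-similar viscosity of Dafermos \cite{Daf}. In \cite{BCL1} they constructed Riemann solutions for nearby systems and small data, extending the method of Tzavaras \cite{Tza}. In \cite{BCL2}, which is our starting point, they derived necessary conditions on the limits in the scalar case. These \emph{coupled Riemann--Dafermos (CRD) solutions} are not determined by the conditions in question, even for quadratic fluxes. The papers \cite{BCL3,BCL4} solve the scalar Cauchy problem for an interface of fixed positive thickness. The question behind this series has remained open: \emph{does viscosity produce a well-posed Cauchy problem for systems coupled across a thin resonant interface?}

Without an interface, the answer is the theorem of Bianchini and Bressan \cite{BB}. Later work covers certain nonlinear viscosities \cite{HJ} and barotropic flows \cite{CKV}, also with an outflow boundary \cite{MV}. With an interface, viscous limits are understood for scalar equations in conservation form and related triangular systems \cite{AKR,BGS}, and for classes of linear systems with a noncharacteristic interface \cite{For}. For inviscid resonant systems, the Riemann problem is studied in \cite{IT,GL}, and the stability of transonic waves in the presence of a source in \cite{Liu,Lien,HY}. We know of no uniform variation bound for time-dependent viscous approximations of general systems coupled at resonance.

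We consider
\begin{equation}\label{eq:visc}
\del_t u+A\big(u,\delta\,\calV(x/\eps)\big)\,\del_x u=\eps\,\del_{xx}u,\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $A(u,v)$ is an $n\times n$ matrix and $\delta>0$ is the strength of the coupling. The \emph{color function} $\calV$ is any nondecreasing function with limits $\pm1$ at $\pm\infty$. It may be discontinuous or arbitrarily wide. The two coupled systems have the matrices $A(\cdot,\pm\delta)$, which need not be Jacobians. The interpolation used in \cite{BCL2} corresponds to
\[
f_\pm=f\pm\delta g,\qquad A(u,v)=Df(u)+v\,Dg(u),\qquad \calV'(y)=\sqrt{2/\pi}\,e^{-y^2/2}.
\]
We work near a resonant state, which is normalized by an affine change of unknown.

\begin{assumption}
The matrix $A(u,v)$ is smooth near the origin, and $A(0,0)=\Lambda=\diag(\lambda_1,\dots,\lambda_n)$ with $\lambda_1<\dots<\lambda_n$ and $\lambda_m=0$ for some index $m$.
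\end{assumption}

The derivative of the resonant speed with respect to $v$ at the origin is
\[
\kappa=\del_vA_{mm}(0,0).
\]
We call the interface \emph{compressive} if $\kappa<0$ and \emph{expansive} if $\kappa>0$. For two isentropic gases near a sonic state, the compressive case is the one where the sound speed increases in the direction of the flow. For the fluxes $u^2/2$ and $(u-c)^2/2$ of \cite[Section 5]{BCL2}, the two cases are $c>0$ and $c<0$.

We extend $A$ so that it is bounded together with all its derivatives. For $u_0\in BV$, Duhamel's formula then gives a unique global solution $S^\eps_tu_0$ of \eqref{eq:visc}. It is $C^1$ in $x$ for $t>0$ and has the same limits at $\pm\infty$ as $u_0$. The norm $|\cdot|$ of a vector or a matrix is the sum of the absolute values of its entries, and $\|\cdot\|_1$ is the norm of $L^1(\RR)$ or the total mass of a measure. The set
\[
\calD(\alpha)=\big\{u\in BV(\RR;\RR^n):\ |u(-\infty)|+\TV(u)\le\alpha\big\}
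\]
is convex and closed in $\Lloc$. The step function with values $u_L$ for $x<0$ and $u_R$ for $x>0$ is written $[u_L,u_R]$.

We use the following part of \cite[Theorem 1]{BB}. \emph{If $B(u)$ is smooth and strictly hyperbolic near a compact set $K$, then for data with $u_0(-\infty)\in K$ and sufficiently small variation, the solutions of $u_t+B(u)u_x=\eps u_{xx}$ converge in $\Lloc$ as $\eps\to0$. If $B$ is a Jacobian, the limit is a Liu-admissible weak solution.} We denote this limit by $S^\pm_tu_0$ when $B=A(\cdot,\pm\delta)$. The smallness threshold does not depend on small $\delta$, as one sees by adding $v$ as an extra unknown with a large constant speed.

\subsection{Main results and outline of the paper}

Our first result extends the estimates of \cite{BB} to a resonant interface. No relation is assumed between $\delta$ and the size of the data, so the solution may cross the sonic sets of both systems any number of times.

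\begin{theorem}[Uniform estimates]\label{thm:est}
Let $\kappa<0$. There exist $\alpha_0,\delta_0>0$ and $L\ge2$, depending only on $A$, such that for every $\delta\le\delta_0$, every color function, every $\eps>0$, all $s,t\ge0$, and all $u_0,\tilde u_0\in\calD(\alpha_0)$,
\begin{align}
\TV(S^\eps_tu_0)&\le L\TV(u_0),\label{eq:TV}\\
\|S^\eps_tu_0-S^\eps_su_0\|_1&\le L\TV(u_0)\big(|t-s|+|\sqrt{\eps t}-\sqrt{\eps s}|\big),\label{eq:time}\\
\|S^\eps_tu_0-S^\eps_t\tilde u_0\|_1&\le L\|u_0-\tilde u_0\|_1.\label{eq:L1}
\end{align}
\end{theorem}

In the limit, \eqref{eq:state} is replaced by a condition built on the layer equation of \cite[Theorem 3.1]{BCL2}. We allow approximate solutions of that equation, in order to include layers with standing waves attached to them.

\begin{definition}[Coupled solution]\label{def:sol}
The \emph{interface germ} $\calG$ is the set of pairs $(u_-,u_+)$ for which there exist functions $\calU_j$ with $\calU_j'\in BV$ such that
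\[
\calU_j(\pm\infty)=u_\pm,\qquad \TV(\calU_j)\le2|u_+-u_-|,\qquad \big\|\calU_j''-A(\calU_j,\delta\calV)\,\calU_j'\big\|_1\to0 .
\]
A curve $u:[0,\infty)\to\calD(\alpha_0)$, Lipschitz continuous for the $L^1$ distance, is a \emph{coupled solution} if
\begin{itemize}
\item[(a)] for some $K>0$ and all $t\ge0$, $h>0$, one has $u(t+h)=S^\pm_hu(t)$ on $\{\pm x>Kh\}$;
\item[(b)] $\big(u(t,0-),u(t,0+)\big)\in\calG$ for almost every $t$.
\end{itemize}
\end{definition}

The word germ is borrowed from \cite{AKR}. We also consider the Dafermos problem
\begin{equation}\label{eq:Daf}
-\xi\,\frac{du^\eps}{d\xi}+A(u^\eps,\delta v^\eps)\frac{du^\eps}{d\xi}=\eps\frac{d^2u^\eps}{d\xi^2},\qquad u^\eps(-\ell)=u_L,\quad u^\eps(\ell)=u_R .
\end{equation}
Here $\ell\ge1+\max|\lambda_i|$ is fixed, $|v^\eps|\le1$, and $v^\eps(\xi)-\calV(\xi/\eps)\to0$ uniformly on $[-\ell,\ell]$. The color function of \cite{BCL2} has this property. We extend $u^\eps$ by constants outside $[-\ell,\ell]$.

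\begin{theorem}[Selection by vanishing viscosity]\label{thm:lim}
Let $\kappa<0$. There exists $\alpha_1>0$, depending only on $A$, such that the following holds for every $\delta\le\delta_0$, every color function, and every $u_0\in\calD(\alpha_1)$.
\begin{enumerate}
\item As $\eps\to0$, the whole family $S^\eps_tu_0$ converges in $\Lloc$ for each $t\ge0$. The limit $S_tu_0$ satisfies $S_{t+s}u_0=S_tS_su_0$, and \eqref{eq:TV}--\eqref{eq:L1} with $\eps=0$.
\item The curve $t\mapsto S_tu_0$ is the only coupled solution with values in $\calD(L\alpha_1)$ and initial value $u_0$.
\item If $u_0=[u_L,u_R]$, then \eqref{eq:Daf} has solutions with $\|u^\eps\|_\infty\le\alpha_0$, and every family of such solutions converges to $S_1u_0$. In particular, the CRD solution is unique.
\end{enumerate}
\end{theorem}

For an expansive interface, we ask that the color function be localized on the viscous length of the coupling:
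\begin{equation}\label{eq:moment}
\int_\RR e^{3\kappa\delta|y|}\,d\calV(y)\le M .
\end{equation}
This holds with $M=3$ and small $\delta$ for the Gaussian profile above, and for $\calV=\sgn$.

\begin{theorem}[Expansive interfaces]\label{thm:exp}
Let $\kappa>0$ and $M\ge2$. There exist $\alpha_0,\delta_0,L>0$, depending on $A$ and $M$, with the following properties whenever $\delta\le\delta_0$ and \eqref{eq:moment} holds.
\begin{enumerate}
\item If $|u_0(-\infty)|\le\alpha_0$ and $\TV(u_0)\le\alpha_0\delta$, then \eqref{eq:TV} and \eqref{eq:time} hold.
\item If moreover $u_0=[u_L,u_R]$, there is a state $\bar u$ such that the whole family $S^\eps_tu_0$ converges in $\Lloc$, to $S^-_t[u_L,\bar u]$ on $\{x<0\}$ and to $S^+_t[\bar u,u_R]$ on $\{x>0\}$.
\item There are no $\alpha>0$ and $L<\infty$ for which \eqref{eq:L1} holds on $\calD(\alpha)$ for all $t$ and $\eps$.
\end{enumerate}
\end{theorem}

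Thus, when $\kappa\ne0$, uniform $L^1$ stability holds if and only if the interface is compressive. Our last result shows that neither the condition $\kappa\neq0$ nor the factor $\delta$ in Theorem~\ref{thm:exp}(1) can be dropped.

\begin{theorem}[Unbounded variation]\label{thm:ex}
There are two $2\times2$ matrices of the form $A=D_uf(u,v)$ with the following properties for all small $\delta$.
\begin{enumerate}
\item The first has $\kappa=0$. For every color function and every $\alpha>0$, there exist $u_0\in\calD(\alpha)$ and $T>0$ such that $\TV(S^\eps_Tu_0)\to\infty$ as $\eps\to0$.
\item The second has $\kappa=1$. There is a color function satisfying \eqref{eq:moment} with $M=2e^6$ for which $\TV(S^1_tu_0)$ is unbounded over $t>0$ and $u_0\in\calD(C\delta)$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

The proof in \cite{BB} decomposes $u_x$ pointwise along a center manifold of traveling waves. We use instead a frame which diagonalizes the ordinary differential operator $\del_x-A$ at each fixed time. Such frames are classical in the theory of exponential dichotomies \cite{Cop}. What makes them useful here is that their derivatives in $x$ and $t$ are obtained by applying \emph{the same linear operator} to the derivatives of $A$ in $x$ and $t$. All nonlinear source terms then become antisymmetric products taken at two points, and the interface terms are isolated with their exact sign. The sign condition on $\kappa$ plays the part of Liu's stability condition for transonic flow \cite{Liu}. From \cite{BB} we retain the transversal and area estimates, in a two-point form, and the homotopy argument.

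Section~\ref{sec:waves} constructs the decomposition and bounds the wave interactions. Section~\ref{sec:interface} bounds the interface terms and proves the uniform estimates. Theorem~\ref{thm:lim} is proved in Section~\ref{sec:limit}, where a subadditivity argument avoids any explicit solution of the Riemann problem. Section~\ref{sec:exp} completes the expansive case, and Section~\ref{sec:ex} contains the two examples.

\section{Analysis of the wave interactions}\label{sec:waves}

\subsection{Short-time estimates}

By rescaling $(t,x)$ we take $\eps=1$ in this section and the next one. We set
\[
v(x)=\delta\calV(x),\qquad \sfA(t,x)=A(u(t,x),v(x)),\qquad p=u_x,\qquad q=u_t,\qquad \alpha=\TV(u_0).
\]
We also allow $v$ to be one of the constants $\pm\delta$, in which case there is no interface. A \emph{variation} is a solution of the linearized equation
\begin{equation}\label{eq:var}
z_t+\sfA z_x+D_uA[z]\,p=z_{xx},
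\end{equation}
where $D_uA[z]$ is the derivative of $A$ at $(u,v)$ in the direction $z$. The function $q$ is a variation, while $p$ solves \eqref{eq:var} with the extra source $-v'\del_vA\,p$.

\begin{lemma}\label{lem:smooth}
Let $z_t+az_x+bz=z_{xx}+F$, where $\|a\|_\infty+\sup_t\|b(t)\|_1\le C_0$. Let $\theta(x)$ be a bounded positive weight with $|\theta'|\le\theta$. For $k=0,1$ and $0<t-s\le2$,
\[
\|\theta\,\del_x^kz(t)\|_1\le C(t-s)^{-k/2}\|\theta z(s)\|_1+C\int_s^t(t-\tau)^{-k/2}\|\theta F(\tau)\|_1\,d\tau ,
\]
where $C$ depends only on $C_0$. The source $F(\tau)$ may be a measure.
\end{lemma}

\begin{proof}
The estimate holds for the heat equation, since $\theta(x)\le e^{|x-y|}\theta(y)$. Moreover $\|\theta z\|_\infty\le\|\theta z\|_1+\|\theta z_x\|_1$, so that
$\|\theta(az_x+bz)\|_1\le C(\|\theta z\|_1+\|\theta z_x\|_1)$.
Duhamel's formula and Gronwall's lemma with the kernel $(t-\tau)^{-1/2}$ bound $\|\theta z\|_1+\|\theta z_x\|_1$ by the right-hand side with $k=1$. We integrate this bound in time and use Duhamel's formula again to obtain the case $k=0$.
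\end{proof}

As long as $\TV(u)$ is bounded, the lemma applies to $p$, to variations, and to the difference between $u$ and an approximate solution. In particular, solutions converge in $L^1$ when $u_0$ and $v$ are mollified. We may therefore assume that $u_0$, $v$, and the variations are smooth, and that $p$, $q$, $v'$, $z$ are integrable in $x$ with all their derivatives. Mollification at worst replaces $M$ by $2M$ in \eqref{eq:moment}, and no constant below depends on it.

Duhamel's formula for $p_t+(\sfA p)_x=p_{xx}$, followed by the lemma, gives for $\alpha,\delta\le1$
\begin{equation}\label{eq:initial}
\|p(t)\|_1\le C\alpha,\qquad \|q(t)\|_1\le C\alpha\,t^{-1/2},\qquad \|z(t)\|_1\le C\|z(0)\|_1\qquad(0<t\le2).
\end{equation}
We now fix $T\ge2$ and assume that
\begin{equation}\label{eq:boot}
\delta+|u_0(-\infty)|+\sup_{t\le T}\TV(u(t))\le\eta .
\end{equation}
The number $\eta$ will be chosen small, and the constants $C$ depend only on $A$. By Lemma~\ref{lem:smooth}, $\|p(t)\|_\infty\le C\eta$ for $1\le t\le T$.

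\subsection{The wave decomposition}

Let $\gamma\in(0,1]$ be a lower bound for the gaps between the $\lambda_i$, and put
\[
\omega(x)=e^{-\gamma|x|/2},\qquad \Omega=\omega*\omega,\qquad \rho=\Omega*v' .
\]
Then $\omega\le\Omega\le Ce^{-\gamma|x|/4}$, $|\rho'|\le\rho$, and $\|\rho\|_1+\|\rho\|_\infty\le C\delta$.

We shall construct a matrix $R(t,x)$ and a diagonal matrix $D(t,x)=\diag(d_1,\dots,d_n)$. Write $\hat z=R^{-1}z$ for the components of a vector $z$, and
\[
\calL\hat z=\hat z_t+(D\hat z)_x-\hat z_{xx},\qquad \calL_ih=h_t+(d_ih)_x-h_{xx}.
\]
For a scalar function $h$ define
\[
N_i(h)=\|h(2)\|_1+\int_2^T\|\calL_ih\|_1\,dt,\qquad J(h)=\int_2^T\!\!\int_\RR\rho\,\big(|h|+|h_x|\big)\,dx\,dt .
\]
For a vector $z$ set $N(z)=\sum_iN_i(\hat z_i)$ and $J(z)=\sum_iJ(\hat z_i)$. Since $\calL_i$ generates a contraction in $L^1$,
\begin{equation}\label{eq:contr}
\|h(t)\|_1\le N_i(h)\qquad(2\le t\le T).
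\end{equation}
So $N$ controls the size of the waves, while $J$ measures their presence near the interface.

\begin{proposition}\label{prop:dec}
For $\eta$ small, there exist matrices $R$, $D$, $P$ with
\begin{equation}\label{eq:RDP}
|R-I|+|D-\Lambda|\le C\eta,\qquad \|D_x(t)\|_1\le C,\qquad |P|\le C\rho,\qquad |P_{mm}|\le C\eta\rho,
\end{equation}
such that $\hat q=\hat p_x-D\hat p$ and, for every variation $z$,
\begin{align}
\calL\hat p&=P\hat q+Q_p,\label{eq:decp}\\
\calL\hat z&=P(\hat z_x-D\hat z)+v'R^{-1}(\del_vA)R\,\hat z+Q_z.\label{eq:decz}
\end{align}
The remainders satisfy
\begin{align}
\int_2^T\|Q_p\|_1\,dt&\le CN(p)N(q),\label{eq:Qp}\\
\int_2^T\|Q_z\|_1\,dt&\le C\Big(\big(N(p)+N(q)\big)N(z)+\|z(1)\|_1+\eta J(z)\Big).\label{eq:Qz}
\end{align}
\end{proposition}

Three lemmas precede the proof. The first one provides the frame.

\begin{lemma}\label{lem:frame}
Let $\sfA(x)$ be a measurable matrix function with $\|\sfA-\Lambda\|_\infty\le C\eta$. For $\eta$ small, there exist a Lipschitz matrix $R$, with diagonal entries equal to $1$, and a diagonal matrix $D$, such that $|R-I|+|D-\Lambda|\le C\eta$ and
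\begin{equation}\label{eq:frame}
R_x=\sfA R-RD,\qquad D=\diag\sfA+\diag\big((\sfA-\Lambda)(R-I)\big).
\end{equation}
The map $\sfA\mapsto R$ is smooth in $L^\infty$ and commutes with translations. Its derivative $\calT$ takes values in matrices with zero diagonal, and
\begin{equation}\label{eq:kernel}
|\calT F|\le C\,\omega*|F| .
\end{equation}
\end{lemma}

\begin{proof}
Put $E=\sfA-\Lambda$ and $R=I+X$, where $X$ has zero diagonal. Then \eqref{eq:frame} reads
\[
X_x-(\Lambda X-X\Lambda)=\calN(E,X):=E(I+X)-(I+X)\diag\big(E(I+X)\big),
\]
and $\calN(E,X)$ has zero diagonal. On the entry $(i,j)$ with $i\neq j$, the left-hand side is the operator $\del_x-(\lambda_i-\lambda_j)$. Its inverse $\calK$ on $L^\infty$ is the convolution with a kernel bounded by $e^{-\gamma|x|}$.

For $|X|\le1$ we have $|\calN|+|\del_X\calN|\le C\eta$ and $|\del_E\calN|\le C$. Hence $X\mapsto\calK\calN(E,X)$ is a contraction of the unit ball of $L^\infty$. Its fixed point is $O(\eta)$, depends smoothly on $E$, and commutes with translations by uniqueness. Its derivative is
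\[
\calT=\sum_{k\ge0}(\calK\,\del_X\calN)^k\,\calK\,\del_E\calN .
\]
Since $e^{-\gamma|\cdot|}*\omega\le C\omega$, the $k$-th term applied to $F$ is bounded by $C(C\eta)^k\,\omega*|F|$.
\end{proof}

For two vector functions we introduce
\[
(f\wedge g)(x,y)=f(x)\otimes g(y)-g(x)\otimes f(y),
\]
and
\[
I(f,g)=\iint\Omega(x-y)\,|f\wedge g|\,dx\,dy,\qquad I'(f,g)=\iint\Omega(x-y)\,|\del_x(f\wedge g)|\,dx\,dy .
\]
From now on $R$ and $D$ are given by Lemma~\ref{lem:frame} at each time. The next lemma is the two-point form of the transversal and area estimates of \cite{BB}.

\begin{lemma}\label{lem:two}
For $f,g\in\{p,q,z\}$, one has $\int_2^TI(f,g)\,dt\le CN(f)N(g)$.
\end{lemma}

\begin{proof}
Since $f\wedge g=R(x)(\hat f\wedge\hat g)R(y)^{T}$, it suffices to treat each entry
\[
Z(t,x,y)=\hat f_i(x)\hat g_j(y)-\hat g_i(x)\hat f_j(y).
\]
It solves $Z_t+(d_i(x)Z)_x+(d_j(y)Z)_y-Z_{xx}-Z_{yy}=\Sigma$. By \eqref{eq:contr}, the $L^1$ norms of $Z(2)$ on $\RR^2$ and of $\Sigma$ on $(2,T)\times\RR^2$ are at most $CN(f)N(g)$. We test Kato's inequality for $|Z|$ against a bounded function $\psi(x-y)\ge0$ and get
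\begin{equation}\label{eq:kato2}
-\int_2^T\!\!\iint\Big(\big(d_i(x)-d_j(y)\big)\psi'+2\psi''\Big)|Z|\le C\|\psi\|_\infty N(f)N(g).
\end{equation}

Let $\nu=\gamma/8$. If $i>j$, then $d_i(x)-d_j(y)\ge\gamma/2$. With $\psi(r)=\int_r^\infty\sech(\nu s)\,ds$, the bracket in \eqref{eq:kato2} is at most $-\frac\gamma4\sech(\nu r)$, where $r=x-y$. The case $i<j$ is symmetric.

If $i=j$, take $\psi(r)=1-e^{-\nu|r|}$. The Dirac mass in $\psi''$ does not contribute, because $Z$ vanishes for $x=y$. Elsewhere the bracket is at most $(C\eta\nu-2\nu^2)e^{-\nu|r|}\le-\nu^2e^{-\nu|r|}$.

In all cases the bracket is at most $-\Omega(x-y)/C$, which proves the lemma.
\end{proof}

The third lemma says that parabolic smoothing also holds for the product $p\wedge z$.

\begin{lemma}\label{lem:wedge}
For every variation $z$ and $2\le t\le T$,
\[
I'(p,z)(t)\le C\,I(p,z)(t-1)+C\eta\,\|\rho\,z(t-1)\|_1 .
\]
\end{lemma}

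\begin{proof}
Fix $\xi\in\RR$ and set
\[
\|f\|_{(\xi)}=\int\omega(x-\xi)|f|\,dx,\qquad [Z]_\xi=\iint\omega(x-\xi)\,\omega(y-\xi)|Z|\,dx\,dy .
\]
Let $p_0,z_0$ be the values of $p,z$ at time $t-1$. We may assume $p_0\not\equiv0$. Choose $s\in\RR$ which minimizes $\|z_0-sp_0\|_{(\xi)}$. Then $|s|\,\|p_0\|_{(\xi)}\le2\|z_0\|_{(\xi)}$, and
\[
[p_0\wedge z_0]_\xi=\sum_i\int\omega(x-\xi)\,\big\|p_{0,i}(x)z_0-z_{0,i}(x)p_0\big\|_{(\xi)}dx\ge\|p_0\|_{(\xi)}\|z_0-sp_0\|_{(\xi)} .
\]
The function $\zeta=z-sp$ solves \eqref{eq:var} with the source $sv'\del_vA\,p$, whose weighted norm is at most $C\eta|s|\,(\omega*v')(\xi)$. Since $p\wedge z=p\wedge\zeta$, Lemma~\ref{lem:smooth} applied to $p$ and $\zeta$ gives
\begin{align*}
[\del_x(p\wedge z)(t)]_\xi&\le C\|p_0\|_{(\xi)}\Big(\|z_0-sp_0\|_{(\xi)}+\eta|s|\,(\omega*v')(\xi)\Big)\\
&\le C[p_0\wedge z_0]_\xi+C\eta\,(\omega*v')(\xi)\,\|z_0\|_{(\xi)} .
\end{align*}
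It remains to integrate in $\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dec}]
By the chain rule and the translation invariance in Lemma~\ref{lem:frame},
\begin{equation}\label{eq:RxRt}
R_t=\calT\big(D_uA[q]\big),\qquad R_x=\calT\big(D_uA[p]\big)+\calT(v'\del_vA).
\end{equation}
Set $P=R^{-1}\calT(v'\del_vA)$. The bounds \eqref{eq:RDP} follow from \eqref{eq:frame} and \eqref{eq:kernel}. For $P_{mm}$, we use that $\calT(v'\del_vA)$ has zero diagonal and that $R^{-1}=I+O(\eta)$.

Let $\nabla=\del_x-\sfA$. By \eqref{eq:frame}, $\nabla z=R(\hat z_x-D\hat z)$. Since $q=\nabla p$, this gives the formula for $\hat q$. Both $p$ and the variations satisfy an equation $z_t=(\nabla z)_x+G$, where $G=0$ for $p$, and
\[
G=v'\del_vA\,z+D_uA[p]\,z-D_uA[z]\,p
\]
for a variation. Substituting $z=R\hat z$, we find in both cases
\[
R\,\calL\hat z=R_xR^{-1}\nabla z-R_tR^{-1}z+G .
\]
Fix $x$, and let $a=(R^{-1}\nabla z)(x)$ and $b=(R^{-1}z)(x)$. With $(e_j)$ the canonical basis, \eqref{eq:RxRt} and the linearity of $\calT$ give, at the point $x$,
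\[
R_xa-R_tb=RPa+\sum_j\calT\big(D_uA[a_jp-b_jq]\big)(x)\,e_j .
\]
By \eqref{eq:kernel}, the last sum is bounded by
\[
C\int\omega(x-y)\,\big|\nabla z(x)\otimes p(y)-z(x)\otimes q(y)\big|\,dy .
\]
Now, with $\nabla_x$ acting on the first factor,
\begin{equation}\label{eq:key}
\nabla z(x)\otimes p(y)-z(x)\otimes q(y)=q\wedge z-\nabla_x(p\wedge z).
\end{equation}
For $z=p$ this equals $q\wedge p$. Hence \eqref{eq:decp} holds with $\|Q_p\|_1\le CI(p,q)$, and Lemma~\ref{lem:two} gives \eqref{eq:Qp}.

For a variation we also have $|D_uA[p]z-D_uA[z]p|(y)\le C|(p\wedge z)(y,y)|$. By the Sobolev inequality in the first variable, the integral of this term is at most $C(I+I')(p,z)$. Therefore \eqref{eq:decz} holds with
\[
\|Q_z\|_1\le C\big(I(q,z)+I(p,z)+I'(p,z)\big).
\]
Lemmas~\ref{lem:two} and~\ref{lem:wedge} give \eqref{eq:Qz}. The times $t-1\in[1,2]$ contribute at most $C\|z(1)\|_1$, by Lemma~\ref{lem:smooth}.
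\end{proof}

\section{Analysis of the interface terms}\label{sec:interface}

A standing wave may stay at the interface forever, so $J(p)$ need not be bounded. However, the interface term in \eqref{eq:decp} contains only $q=u_t$. It is therefore enough to bound $J(q)$.

\begin{proposition}\label{prop:J}
Assume \eqref{eq:boot} and $N(p)+N(q)\le\eta$, with $\eta$ small.
\begin{enumerate}
\item If $\kappa<0$ or if $v$ is constant, then $N(p)\le C\alpha$, and $N(z)+J(z)\le C\|z(1)\|_1$ for every variation $z$.
\item If $\kappa>0$, if \eqref{eq:moment} holds, and if $\sup_{t\le T}\TV(u(t))\le\eta\delta$, then
\[
N(p)+N(q)+J(p)+J(q)\le C\alpha .
\]
Here $C$ and $\eta$ also depend on $M$.
\end{enumerate}
\end{proposition}

The proof uses a differential inequality for the time integral of a single component.

\begin{lemma}\label{lem:H}
Let $h$ be a scalar function and $H(x)=\int_2^T|h(t,x)|\,dt$.
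\begin{itemize}
\item[(i)] For every $i$, $J(h)\le C\int\rho H\,dx+C\delta N_i(h)$.
\item[(ii)] For $i\ne m$, $J(h)\le C\delta N_i(h)$.
\item[(iii)] $J(h)\le C\int v'H\,dx+C\delta N_m(h)$.
\item[(iv)] Under the assumptions of Proposition~\ref{prop:J}(2), $J(h)\le CN_m(h)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply Lemma~\ref{lem:smooth} to $\calL_i$, with the weight $\rho$ and $s=\max(2,t-1)$. Then integrate in $t$ and use $\rho\le C\delta$.

Write $N=N_i(h)$. Kato's inequality reads $\calL_i|h|=\sgn(h)\calL_ih-\mu$, where $\mu$ is a nonnegative measure. By integration, $\|h(T)\|_1$ plus the mass of $\mu$ is at most $N$. Integrating in $t$ only, we see that the derivative of the integrable function $H'-\int d_i|h|\,dt$ has mass at most $2N$. Hence
\begin{equation}\label{eq:ODE}
\Big|H'(x)-\int_2^Td_i\,|h|\,dt\Big|\le2N\quad\text{for almost every }x .
\end{equation}

If $i>m$, then $H'\ge\gamma H/2-2N$. Since $H$ is bounded, this forces $H\le4N/\gamma$. The case $i<m$ is symmetric, and (ii) follows from (i).

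If $i=m$, then $|H'|\le C\eta H+2N$, and so
\[
H(x)\le e^{C\eta|x-y|}\big(H(y)+2N|x-y|\big).
\]
We multiply by $\Omega(x-y)v'(y)$ and integrate, to obtain $\int\rho H\le C\int v'H+C\delta N$. This proves (iii).

For (iv), compare the formula \eqref{eq:frame} for $D$ with the same formula for the constant matrix $A(u_0(-\infty),0)$. This gives a constant $d_*$ such that
\[
d_m(t,x)=d_*+\kappa v(x)+O(\eta\delta).
\]
Suppose $d_*\ge0$; the other case is the mirror image. Let $Y=\log(2M)/(3\kappa\delta)$. By \eqref{eq:moment}, $v\ge\delta/2$ on $[Y,\infty)$. Thus $d_m\ge\kappa\delta/4$ there, and $d_m\ge-2\kappa\delta$ everywhere. From \eqref{eq:ODE} we first get $H\le8N/(\kappa\delta)$ on $[Y,\infty)$, and then
\[
H(x)\le\frac{9N}{\kappa\delta}\,e^{2\kappa\delta(Y-x)}\qquad(x\le Y).
\]
Using \eqref{eq:moment} again, we have $\int v'H\le CN$, and (iii) concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:J}]
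The Sobolev inequality $|h|\le C\omega*(|h|+|h_x|)$ shows that $\int v'H\le CJ(h)$. So \eqref{eq:decz} and \eqref{eq:Qz} give $N(z)\le C(\|z(1)\|_1+J(z)+\eta N(z))$. For small $\eta$ it follows that
\begin{equation}\label{eq:Nz}
N(z)\le C\big(\|z(1)\|_1+J(z)\big),\qquad \int_2^T\|Q_z\|_1\,dt\le C\big(\|z(1)\|_1+\eta J(z)\big).
\end{equation}
Taking $z=q$ and using \eqref{eq:initial}, \eqref{eq:decp}, and \eqref{eq:Qp}, we obtain
\begin{equation}\label{eq:Np}
N(p)+N(q)\le C\big(\alpha+J(q)\big),\qquad \int_2^T\|Q_p\|_1\,dt\le C\big(\alpha+\eta J(q)\big).
\end{equation}
If $v$ is constant, then $J=0$ and the proof is complete.

Let $\kappa<0$. We have $(R^{-1}\del_vA\,R)_{mm}=\kappa+O(\eta)$. By \eqref{eq:RDP}, the $m$-th equation in \eqref{eq:decz} is $\calL_m\hat z_m=\kappa v'\hat z_m+\sigma$, where
\[
\int_2^T\|\sigma\|_1\,dt\le C\eta J(\hat z_m)+C\sum_{i\ne m}J(\hat z_i)+\int_2^T\|Q_z\|_1\,dt .
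\]
By Lemma~\ref{lem:H}(ii), \eqref{eq:Nz}, and $\delta\le\eta$, this is at most $C(\|z(1)\|_1+\eta J(z))$. The term $\kappa v'\hat z_m$ is a damping term. Multiplying by $\sgn\hat z_m$ and integrating, we find
\[
|\kappa|\int_2^T\!\!\int v'|\hat z_m|\,dx\,dt\le\|\hat z_m(2)\|_1+\int_2^T\|\sigma\|_1\,dt .
\]
Lemma~\ref{lem:H}(ii)--(iii) now gives $J(z)\le C(\|z(1)\|_1+\eta J(z))$. The last term is absorbed, and point (1) follows from \eqref{eq:Nz} and \eqref{eq:Np}.

Let $\kappa>0$. The $m$-th equation in \eqref{eq:decp}, the bound on $P_{mm}$, Lemma~\ref{lem:H}(ii), and \eqref{eq:Np} give
\[
N_m(\hat p_m)\le C\big(\alpha+\eta J(q)+\delta N(q)\big)\le C\big(\alpha+\eta J(q)\big).
\]
By Lemma~\ref{lem:H}(ii) and (iv), $J(p)$ obeys the same bound. Finally, $\hat q=\hat p_x-D\hat p$ and Lemma~\ref{lem:H}(i) imply
\[
J(q)\le CJ(p)+C\delta N(q)\le C\big(\alpha+\eta J(q)\big).
\]
Hence $J(q)\le C\alpha$, and point (2) follows.
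\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est} and of point (1) of Theorem~\ref{thm:exp}]
Fix $\eta$ as above. The quantity
\[
\sup_{t\le T}\TV(u(t))+N(p)+N(q)
\]
is continuous in $T$, and is at most $C\alpha$ for $T=2$. By Proposition~\ref{prop:J} and \eqref{eq:contr}, it remains at most $C\alpha$ as long as the assumptions of that proposition hold. If $\alpha_0$ and $\delta_0$ are small compared with $\eta$, this bound implies those assumptions with $\eta/2$ in place of $\eta$. They therefore hold for every $T$.

We obtain $\|p(t)\|_1\le C\alpha$ and $\|q(t)\|_1\le C\alpha(1+t^{-1/2})$ for all $t>0$. After rescaling, these are \eqref{eq:TV} and \eqref{eq:time}. If $\kappa<0$, we also have
\begin{equation}\label{eq:zL1}
\|z(t)\|_1\le C\|z(0)\|_1\qquad(t\ge0)
\end{equation}
for every variation. Applying this to $z=\del_sS^1_t\big(su_0+(1-s)\tilde u_0\big)$ and integrating over $s\in[0,1]$, we get \eqref{eq:L1}.
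\end{proof}

When $v$ is constant, the same proof gives \eqref{eq:TV}--\eqref{eq:L1} and \eqref{eq:zL1} for any value of $\kappa$. These are the estimates of \cite{BB}. We choose $\alpha_0$, $\delta_0$, and $L$ so as to cover this case as well, and so that $S^\pm$ is defined on $\calD(\alpha_0)$.

\section{Study of the vanishing viscosity limit}\label{sec:limit}

In this section $\kappa<0$, and $\delta$ and $\calV$ are fixed. We write $\calD_j=\calD(L^{-j}\alpha_0)$, so that $S^\eps_t$ maps $\calD_{j+1}$ into $\calD_j$. We prove Theorem~\ref{thm:lim} with $\alpha_1=L^{-5}\alpha_0$.

\subsection{Local stability and subsequential limits}

\begin{lemma}\label{lem:local}
There is a speed $\bar\lambda$, depending only on $A$, with the following property. Let $B$ be a bounded interval and $\theta_t(x)=\exp\big(-(\dist(x,B)-\bar\lambda t)^+/\eps\big)$. For $u_0,\tilde u_0\in\calD_0$,
\begin{equation}\label{eq:local}
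\int_B|S^\eps_tu_0-S^\eps_t\tilde u_0|\,dx\le C\|\theta_t(u_0-\tilde u_0)\|_1 .
\end{equation}
If $W$ takes values in $\calD_1$ and solves the equation \eqref{eq:visc} with an extra source $F$, then
\begin{equation}\label{eq:error}
\int_B|W(t)-S^\eps_tW(0)|\,dx\le C\int_0^t\|\theta_tF(s)\|_1\,ds .
\end{equation}
The same estimates hold, for any $\kappa$, if $\delta\calV$ is replaced by the constant $\pm\delta$.
\end{lemma}

\begin{proof}
Let $\eps=1$. Iterating Lemma~\ref{lem:smooth} with the weight $e^{-\dist(x,B)}$, we find $\bar\lambda$ such that every variation satisfies
\[
\int_B|z(t)|\,dx\le C\int e^{\bar\lambda t-\dist(x,B)}|z(0)|\,dx .
\]
We use this for the part of $z(0)$ supported where $\dist(x,B)>\bar\lambda t$, and \eqref{eq:zL1} for the other part. The homotopy argument then gives \eqref{eq:local}.

Next, divide $[0,t]$ by points $t_k$ with step $\tau\le1$, and write
\[
W(t)-S^1_tW(0)=\sum_k\Big(S^1_{t-t_{k+1}}W(t_{k+1})-S^1_{t-t_{k+1}}S^1_\tau W(t_k)\Big).
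\]
By \eqref{eq:local} and Lemma~\ref{lem:smooth}, the $k$-th term is bounded in $L^1(B)$ by $C\int_{t_k}^{t_{k+1}}\|\theta_tF\|_1\,ds$.
\end{proof}

Helly's theorem, \eqref{eq:time}, \eqref{eq:local}, and a diagonal argument show that every sequence $\eps\to0$ has a subsequence along which $S^\eps_tu_0$ converges in $\Lloc$, for all $t$ and all $u_0\in\calD_0$. We call any such limit $S$ a \emph{limit semigroup}. It satisfies \eqref{eq:TV}--\eqref{eq:L1} with $\eps=0$, as well as $S_{t+s}=S_tS_s$ on $\calD_1$, and
\begin{equation}\label{eq:cone}
\int_B|S_tu_0-S_t\tilde u_0|\,dx\le C\int_{\dist(x,B)\le\bar\lambda t}|u_0-\tilde u_0|\,dx .
\end{equation}
Moreover,
\begin{equation}\label{eq:outer}
S_tu_0=S^\pm_tu_0\quad\text{on }\{\pm x>\bar\lambda t\},\qquad u_0\in\calD_2 .
\end{equation}
To see this, apply \eqref{eq:error} to the viscous solution $W$ with $v\equiv\delta$, and to a compact interval $B\subset(\bar\lambda t,\infty)$. Then $|F|\le C(1-\calV(x/\eps))|W_x|$, and $\theta_t(x)(1-\calV(x/\eps))$ tends to zero uniformly. The other side is identical.

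We shall use the following standard criterion; compare \cite[Theorem 2.9]{Bre}. If $u$ is a Lipschitz curve in $\calD_1$, then
\begin{equation}\label{eq:crit}
\|u(t+h)-S_hu(t)\|_1=o(h)\ \text{ for a.e. }t\quad\Longrightarrow\quad u(t)=S_tu(0)\ \text{ for all }t .
\end{equation}
Indeed, $t\mapsto\|S_{T-t}u(t)-S_Tu(0)\|_1$ is Lipschitz, and its derivative vanishes almost everywhere by \eqref{eq:L1}.

\subsection{Convergence of the whole family}

For a step function $U=[u_-,u_+]\in\calD_1$, set $\varphi(\tau)=\|S^1_\tau U-U\|_1$. We call $U$ \emph{stationary} if $\inf_{\tau>0}\varphi(\tau)/\tau=0$. This notion does not refer to any subsequence.

\begin{lemma}\label{lem:stat}
Let $S$ be any limit semigroup. If $\|S_hU-U\|_1=o(h)$, then $U$ is stationary. If $U$ is stationary, then $S_tU=U$ for all $t$.
\end{lemma}

\begin{proof}
Comparing $U$ with the constants $u_\pm$ in \eqref{eq:local}, we see that $S^\eps_tU-U$ is $O(\eps)$ in $L^1(|x|>\bar\lambda t)$. So, by scaling, along the subsequence that defines $S$,
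\[
\frac{\|S_tU-U\|_1}{t}=\lim\frac{\varphi(t/\eps)}{t/\eps}.
\]
This proves the first claim. By \eqref{eq:L1}, $\|S^1_{s+\tau}U-S^1_sU\|_1\le L\varphi(\tau)$ for all $s$ and $\tau$. Summing over consecutive intervals of length $\tau$ gives
\[
\limsup_{s\to\infty}\frac{\varphi(s)}s\le L\inf_{\tau>0}\frac{\varphi(\tau)}\tau ,
\]
which proves the second claim.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $u$ be a Lipschitz curve in $\calD_2$ which satisfies condition (a) of Definition~\ref{def:sol}, and let $U_t=[u(t,0-),u(t,0+)]$. For any limit semigroup $S$, the identity $u(t)=S_tu(0)$ holds for all $t$ if and only if $U_t$ is stationary for almost every $t$.
\end{lemma}

\begin{proof}
We may assume $K\ge\bar\lambda$. Restrict the measure $|\del_tu|$ to $\{0<|x|<1/k\}$. Its time marginal has a bounded density $g_k$, which decreases to zero almost everywhere as $k\to\infty$. Let $t$ be a Lebesgue point of every $g_k$, with $g_k(t)\to0$. Then
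\[
\int_{|x|<Kh}|u(t+h)-u(t)|\,dx=o(h),\qquad \int_{|x|<2Kh}|u(t)-U_t|\,dx=o(h).
\]
By \eqref{eq:cone}, $S_hu(t)-S_hU_t$ is $o(h)$ in $L^1(|x|<Kh)$. For $|x|>Kh$ we have $S_hU_t=U_t$, and $u(t+h)=S_hu(t)$ by \eqref{eq:outer}. Therefore
\[
\|u(t+h)-S_hu(t)\|_1=\|U_t-S_hU_t\|_1+o(h).
\]
Both implications now follow from Lemma~\ref{lem:stat} and \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of point (1) of Theorem~\ref{thm:lim}]
Let $S$ and $\tilde S$ be two limit semigroups, and let $u_0\in\calD_3$. The curve $u(t)=S_tu_0$ lies in $\calD_2$ and satisfies condition (a), by \eqref{eq:outer}. By Lemma~\ref{lem:trace} applied to $S$, its traces are stationary for almost every $t$. By the same lemma applied to $\tilde S$, we have $u(t)=\tilde S_tu_0$. All limit semigroups thus agree on $\calD_3$, and the whole family converges there.
\end{proof}

\subsection{The Dafermos limit and the matching condition}

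The frame of Lemma~\ref{lem:frame} diagonalizes \eqref{eq:Daf} exactly. This extends to systems the scalar representation formula of \cite{BCL1,BCL2}. The densities $\phi_i$ below are analogous to the wave measures of \cite{Tza}, but no interaction terms appear.

\begin{proof}[Proof of point (3) of Theorem~\ref{thm:lim}]
We allow $U=[u_L,u_R]\in\calD_4$.

\emph{Representation and existence.} Let $w$ be continuous on $[-\ell,\ell]$ with $\|w\|_\infty\le\alpha_0$. Apply Lemma~\ref{lem:frame} in the variable $\xi/\eps$ to $A(w,\delta v^\eps)$, extended by $\Lambda$. The solutions of the linear equation $\eps u''=(A(w,\delta v^\eps)-\xi)u'$ are given by
\begin{equation}\label{eq:repr}
u'=\sum_i\tau_i\,\phi_i\,Re_i,\qquad \eps\phi_i'=(d_i-\xi)\phi_i,\qquad \phi_i>0,\qquad \int_{-\ell}^\ell\phi_i\,d\xi=1 ,
\end{equation}
with $\tau\in\RR^n$. The matrix with columns $\int\phi_iRe_i\,d\xi$ is $I+O(\eta)$. So the boundary conditions determine $\tau$, and
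\begin{equation}\label{eq:TVD}
\TV(u)\le2|u_R-u_L| .
\end{equation}
For fixed $\eps$, the map $w\mapsto u$ is continuous and compact, and it preserves the ball of radius $\alpha_0$. Schauder's theorem gives a solution of \eqref{eq:Daf}.

Every solution $u^\eps$ in this ball satisfies \eqref{eq:repr} and \eqref{eq:TVD}. For small $\eta$ we have $|d_i-\lambda_i|\le\gamma/8$. By \eqref{eq:repr}, $\phi_i$ then tends to zero exponentially fast, uniformly on $\{|\xi-\lambda_i|\ge\gamma/4\}$. In particular $(u^\eps)'(\pm\ell)\to0$. From \eqref{eq:Daf} we also get $\eps\|(u^\eps)''\|_1+\eps\|(u^\eps)'\|_\infty\le C$.

\emph{Identification of the limit.} Let $u^\eps\to u^0$ along a subsequence, and set $u(t,x)=u^0(x/t)$. This is a Lipschitz curve in $\calD_3$, with $u(0)=U$. Fix $t_0>0$. The function $W(t,x)=u^\eps(x/t)$ solves the equation \eqref{eq:visc}, with $\eps t_0$ in place of $\eps$, up to a source $F$. For $r=t/t_0\in[1,2]$,
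\[
\|F(t)\|_1\le C\int\big|\calV(r\xi/\eps)-\calV(\xi/\eps)\big|\,|(u^\eps)'|\,d\xi+C(r-1)+o(1)\qquad(\eps\to0).
\]
The term $o(1)$ accounts for $v^\eps-\calV(\cdot/\eps)$ and for the Dirac masses at $\xi=\pm\ell$. For any $Y>0$, the integral is at most
\[
C\int_{-Y}^Y|\calV(ry)-\calV(y)|\,dy+C\big(2-\calV(Y)+\calV(-Y)\big).
\]
It therefore tends to zero as $r\to1$, uniformly in $\eps$. By Lemma~\ref{lem:local} and the convergence on $\calD_3$, we conclude that $\|u(t_0+h)-S_hu(t_0)\|_1=o(h)$. Then \eqref{eq:crit} gives $u^0=S_1U$.
\end{proof}

\begin{proof}[Proof of point (2) of Theorem~\ref{thm:lim}]
By Lemma~\ref{lem:trace} and \eqref{eq:outer}, it suffices to show that $U=[u_-,u_+]\in\calD_4$ is stationary if and only if $(u_-,u_+)\in\calG$.

Suppose $(u_-,u_+)\in\calG$. Apply \eqref{eq:error} to the time-independent function $W=\calU_j(x/\eps)$. The mass of its source does not depend on $\eps$, and tends to zero as $j\to\infty$. Letting $\eps\to0$ and then $j\to\infty$, we obtain $S_tU=U$.

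Conversely, suppose $U$ is stationary. Let $u^\eps$ solve \eqref{eq:Daf} with these data, and put $\calU^\eps(y)=u^\eps(\eps y)$. Then \eqref{eq:TVD} holds, and
\[
\big\|(\calU^\eps)''-A(\calU^\eps,\delta\calV)(\calU^\eps)'\big\|_1\le C\sum_i|\tau_i|\int|\xi|\,\phi_i\,d\xi+o(1).
\]
By point (3), $(u^\eps)'$ converges weakly to a measure supported at $\xi=0$. Let $\chi_i$ be a cutoff function supported in $\{|\xi-\lambda_i|<\gamma/2\}$ and equal to $1$ on $\{|\xi-\lambda_i|\le\gamma/4\}$. On its support, the $i$-th component of $(u^\eps)'$ is $\tau_i\phi_i+o(1)$, because $R_{ii}=1$. Testing this component against $|\xi|\chi_i$, we get $\tau_i\int|\xi|\phi_i\,d\xi\to0$. Hence $(u_-,u_+)\in\calG$.
\end{proof}

\section{The coupling across an expansive interface}\label{sec:exp}

We now take $\kappa>0$. Resonant waves can leave the interface on both sides, which is the origin of the double-wave solutions in \cite{BCL2}. The bound on $J(q)$ shows that the state at the interface settles down. This fixes the intermediate state for the classical viscosity.

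\begin{proof}[Proof of point (2) of Theorem~\ref{thm:exp}]
Let $u(t)=S^1_t[u_L,u_R]$, so that $S^\eps_t[u_L,u_R](x)=u(t/\eps,x/\eps)$. The bounds on $J(p)$ and $J(q)$ in Proposition~\ref{prop:J}(2) hold for all $T$. The weight $\rho$ is locally bounded from below, uniformly under mollification. Hence
\[
\int_2^\infty\!\!\int_{-K}^K\big(|u_t|+|u_x|\big)\,dx\,dt<\infty\qquad\text{for every }K .
\]
It follows that $u(t)$ converges in $\Lloc$ as $t\to\infty$, and that the limit is a constant $\bar u$.

Let $\chi$ be smooth and increase from $0$ to $1$ on $[0,1]$. For $Y>0$, set $W=\bar u+\chi(x-Y)(u-\bar u)$. This function solves the viscous equation with $v\equiv\delta$, up to a source with
\[
\|F(t)\|_1\le C\big(1-\calV(Y)\big)+C\int_Y^{Y+1}\big(|u-\bar u|+|u_x|\big)\,dx .
\]
The average of the last integral over $[0,t]$ tends to zero as $t\to\infty$. If $\alpha_0$ is small, Lemma~\ref{lem:local} for constant $v$ applies to $W$. After rescaling, it gives for every bounded interval $B$
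\[
\limsup_{\eps\to0}\int_B\big|W(t/\eps,x/\eps)-S^+_t[\bar u,u_R]\big|\,dx\le Ct\big(1-\calV(Y)\big).
\]
Since $W(t/\eps,x/\eps)=S^\eps_t[u_L,u_R](x)$ for $x>\eps(Y+1)$, letting $Y\to\infty$ proves the claim for $x>0$. The proof for $x<0$ is the same.
\end{proof}

\begin{proof}[Proof of point (3) of Theorem~\ref{thm:exp}]
Suppose that \eqref{eq:L1} holds. Differentiating at the solution $u=0$, we find that the linear equation
\begin{equation}\label{eq:lin}
z_t+A(0,\delta\calV(x))z_x=z_{xx}
\end{equation}
generates a semigroup bounded by $L$ in $L^1$.

Let $\lambda^\pm_i$ be the eigenvalues of $A(0,\pm\delta)$. For small $\delta$ we have $\lambda_m^-<0<\lambda_m^+$. The eigenvectors of $A(0,\delta)$ with $i\ge m$ span a space of dimension $n-m+1$. Those of $A(0,-\delta)$ with $i\le m$ span a space of dimension $m$. These two spaces therefore share a vector $\zeta\ne0$, which we decompose into eigenvectors as
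\[
\zeta=\sum_{i\ge m}\zeta_i^+=\sum_{i\le m}\zeta^-_i .
\]
Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
\[
z(t,x)=\sum_i\chi\Big(\frac{|x|-|\lambda_i^\pm|t}{Y}\Big)\,\zeta^\pm_i\qquad(\pm x>0).
\]
This function equals $\zeta$ for $-Y+\lambda_m^-t\le x\le Y+\lambda_m^+t$. It solves \eqref{eq:lin} up to a source whose $L^1$ norm is at most $r(Y)=C\big(Y^{-1}+2-\calV(Y)+\calV(-Y)\big)$. By Duhamel's formula,
\[
|\zeta|(\lambda_m^+-\lambda_m^-)\,t\le\|z(t)\|_1\le L\big(CY+r(Y)\,t\big).
\]
This fails if we first take $Y$ large and then let $t\to\infty$.
\end{proof}

\section{Examples with unbounded variation}\label{sec:ex}

\subsection{A triangular system}

In both examples, weak incoming waves make a standing structure oscillate at the interface, and each oscillation emits a much stronger wave of another family. We take $u=(a,b)$ and
\[
f(u,v)=\Big(\tfrac12(a+\kappa v)^2,\ \ b+\psi(v)\big(a-\tfrac12(a+\kappa v)^2\big)\Big),\qquad \psi(0)=0 .
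\]
The eigenvalues of $A=D_uf$ are $a+\kappa v$ and $1$. The matrix does not depend on $b$, and $a$ obeys the maximum principle, so no truncation is needed. With $v=\delta\calV(x/\eps)$ and $w=b+\psi(v)a$, the system \eqref{eq:visc} becomes
\begin{align}
a_t+(a+\kappa v)a_x&=\eps a_{xx},\label{eq:a}\\
w_t+w_x-\eps w_{xx}&=\psi(v)_x\,(a-\eps a_x)-\eps\big(\psi(v)_x\,a\big)_x .\label{eq:w}
\end{align}
We choose $b(0)=0$. The variation of $a$ does not increase in time, and Lemma~\ref{lem:smooth} gives $\eps|a_x|\le C(1+\sqrt{\eps/t})$. Along a subsequence, the functions
\[
\mu^\eps(t)=\int_\RR(a-\eps a_x)(t,\eps y)\,d\big(\psi(\delta\calV(y))\big)
\]
thus converge weakly on $(0,T)$ to a bounded function $\mu$, and $w(0)$ converges to some $w_0\in BV$. By Duhamel's formula for \eqref{eq:w}, $w(T,x)$ converges in distributions on $0<x<T$ to $w_0(x-T)+\mu(T-x)$. Consequently, along that subsequence,
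\begin{equation}\label{eq:lower}
\liminf_{\eps\to0}\TV(b(T))\ge\TV_{(0,T)}(\mu)-C .
\end{equation}

\subsection{A shock oscillating across the interface}

\begin{proof}[Proof of point (1) of Theorem~\ref{thm:ex}]
Let $\kappa=0$ and $\psi(v)=v$, so that \eqref{eq:a} is Burgers' equation. Put $\beta=\alpha/4$ and $T=2/\beta$. Choose $G\in C_c^\infty(-2,-1)$ with $|G''|\le\beta/4$, having critical points $y_1>y_2>\cdots$ at which $(-1)^jG(y_j)>0$. Let $a(0)=-\beta\sgn x+G'$. Then $u_0\in\calD(\alpha)$.

By Hopf's formula \cite{Hopf}, $a(t,x)$ is the mean of $(x-y)/t$ for the probability density proportional to $e^{-\Psi/(2\eps)}$, where
\[
\Psi=\frac{(x-y)^2}{2t}-\beta|y|+G(y).
\]
Moreover $\eps a_x$ equals $\eps/t$ minus half of the variance of $(x-y)/t$. If $\Psi$ has a unique minimizer $y(t)$ for $x=0$, it follows that $\mu^\eps(t)\to-2\delta\,y(t)/t$.

For $x=0$ and $t\le T$, the function $\Psi$ is strictly convex on each half-line. Its minimum on $y>0$ is $-\beta^2t/2$, attained at $\beta t$. At time $t_j=-y_j/\beta$, its minimum on $y<0$ is $-\beta^2t_j/2+G(y_j)$, attained at $y_j$. So $\mu$ is continuous near each $t_j$, and $\mu(t_j)=2\delta\beta(-1)^{j+1}$. Thus $\mu$ has infinite variation, whatever the subsequence, and \eqref{eq:lower} concludes the proof.
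\end{proof}

\subsection{A fold in the family of interface layers}

\begin{proof}[Proof of point (2) of Theorem~\ref{thm:ex}]
Let $\kappa=1$, $\psi(v)=v^2$, and $Y=2/\delta$. Take $\calV(y)=0$ for $|y|<Y$ and $\calV(y)=\sgn y$ otherwise. Then \eqref{eq:moment} holds with $M=2e^6$. We use solutions $a$ that are odd in $x$, for which $\mu^\eps(t)=2\delta^2a(t,\eps Y)$.

\emph{Steady layers.} For $s>0$, equation \eqref{eq:a} has the odd, decreasing, $C^1$ steady solution $\calU_s(x/\eps)$ defined by
\[
\calU_s(y)=-s\tanh(sy/2)\quad(0\le y\le Y),\qquad \calU_s'=\tfrac12(\calU_s+\delta)^2-\Phi(s)\quad(y\ge Y),
\]
where
\[
\Phi(s)=\tfrac12s^2+\delta\,\calU_s(Y)+\tfrac12\delta^2 .
\]
It converges exponentially to $a_\infty(s)=-\delta-\sqrt{2\Phi(s)}$ as $y\to\infty$. With $\sigma=s/\delta$, one computes
\[
\Phi'(s)=\delta\tanh\sigma\,(\sigma\tanh\sigma-1).
\]
So $\Phi'$ vanishes at $s_*=\sigma_*\delta$, where $\sigma_*\tanh\sigma_*=1$ and $\sigma_*\approx1.2$, and is positive for $s>s_*$. For $s\ge s_*$ we have
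\[
2\Phi(s)\ge(\sigma_*^2-1)\delta^2\ge\delta^2/4,\qquad \del_s\calU_s(Y)\le-\tfrac12 .
\]
By comparison for ordinary differential equations, $\calU_s(y)$ is decreasing in $s\ge s_*$ for every $y>0$. Near $s_*$, a very small change in the end state $a_\infty$ produces a much larger change in $\calU_s(Y)$.

\emph{The data.} Fix $s_1\in(s_*,2\delta)$ and put $e=|a_\infty'(s_1)|>0$. For a large integer $k$, let $\Delta=\delta/(30ek)$ and $s_2=s_1+\Delta$. Define $s(x)=s_1+\Delta\sin^2(\pi kx)$ for $1\le|x|\le2$, and $s(x)=s_1$ elsewhere. We take
\[
a(0,x)=\calU_{s(x)}(x/\eps).
\]
For large $k$, the slope of $a_\infty(s(x))$ is at most $2\pi ek\Delta=\pi\delta/15$. Hence $u_0\in\calD(C\delta)$ for small $\eps$, with an absolute constant $C$. The comparison principle on $x>0$ gives
\begin{equation}\label{eq:trap}
\calU_{s_2}(x/\eps)\le a(t,x)\le\calU_{s_1}(x/\eps).
\end{equation}

As $\eps\to0$, any limit of $a$ on $x>0$ is an entropy solution for the flux $(a+\delta)^2/2$, and all its speeds are at most $-\delta/2$. It is therefore determined by its initial value $a_\infty(s(x))$ \cite{Kru}. By the bound on the slope, it is classical up to the time $T=4/\delta$. Its trace at $x=0$ is $a_\infty(\tilde s(t))$, where the continuous function $\tilde s$ goes $k$ times from $s_1$ to $s_2$ and back during $[0,T]$.

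\emph{The response of the layer.} In this step the constants in $O(\cdot)$ may depend on $\delta$ and $s_1$, but not on $k$. Along a subsequence, let $\bar a(t,y)$ and $\overline{a^2}(t,y)$ be the weak limits of $a(t,\eps y)$ and of its square. By \eqref{eq:trap}, $\bar a=\calU_{s_1}+O(\Delta)$ and $\overline{a^2}=\bar a^2+O(\Delta^2)$ on $[0,Y]$. In the variable $y$ the time derivative in \eqref{eq:a} carries a factor $\eps$, so that
\[
\tfrac12\overline{a^2}-\bar a_y=F(t)\quad(0<y<Y),\qquad \bar a(t,0)=0,
\]
for some function $F$.

For $x>\eps Y$, equation \eqref{eq:a} is conservative, with the flux $\frac12(a+\delta)^2-\eps a_x$. After integration against a test function of $t$, this flux is Lipschitz in $x$, uniformly in $\eps$. Its weak limit at $x=\eps Y$ thus equals the flux of the limit solution at $x=0+$. Since $a$ is $C^1$ at $\eps Y$, this means that
\[
F(t)+\delta\,\bar a(t,Y)+\tfrac12\delta^2=\Phi(\tilde s(t))\qquad\text{for almost every }t .
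\]
In particular $F=r^2/2$ with $r=s_1+O(\Delta)$. Then $\bar a_y=\frac12(\bar a^2-r^2)+O(\Delta^2)$, and Gronwall's lemma gives $\bar a=\calU_r+O(\Delta^2)$ on $[0,Y]$. Hence $\Phi(r)=\Phi(\tilde s)+O(\Delta^2)$. As $\Phi'(s_1)\ne0$, we get $r=\tilde s+O(\Delta^2)$, and finally
\[
\mu(t)=2\delta^2\,\calU_{\tilde s(t)}(Y)+O(\Delta^2).
\]
For large $k$ it follows that $\TV_{(0,T)}(\mu)\ge\delta^2k\Delta=\delta^3/(30e)$. This tends to infinity as $s_1\downarrow s_*$. We conclude by \eqref{eq:lower}, after rescaling to $\eps=1$.
\end{proof}

\section{Concluding remarks}

For two nearby systems, the answer to the selection problem depends on the sign of one number, $\kappa$. At a compressive interface, viscosity gives existence, uniqueness, and Lipschitz dependence for the Cauchy problem, and the classical and self-similar regularizations select the same Riemann solution. The estimates do not depend on the color function, so they also hold when the thickness and the viscosity tend to zero at unrelated rates. At an expansive interface, uniform $L^1$ stability fails for every system.

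Several questions are not settled here. We have used the identity as viscosity matrix, and we do not claim that the germ $\calG$ is independent of $\calV$. In the expansive case, convergence of the whole family is proved only for Riemann data. Finally, the color function in Theorem~\ref{thm:ex}(2) has width of order $1/\delta$. We do not know whether the restriction $\TV(u_0)\le\alpha_0\delta$ is needed for one fixed color function.

\end{document}
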